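\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfM}{\mathbf M}
\newcommand{\calM}{\mathcal M}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\grH}{\mathfrak H}
\newcommand{\Fr}{\mathsf F}
\newcommand{\Ver}{\mathsf V}
\newcommand{\Mp}{\calM_{\Gamma_0(p)}}
\newcommand{\Mtor}{\calM^{\mathrm{tor}}}
\DeclareMathOperator{\Hom}{Hom}
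\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Components of Hilbert-Blumenthal moduli spaces]
{Chern classes and the components of Hilbert-Blumenthal moduli spaces
with Iwahori level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C.-F.~Yu's formula for the number of irreducible
components of a Hilbert-Blumenthal moduli space of level $\Gamma_0(p)$ in
characteristic $p$, for every unramified prime $p$. A computation with
Chern classes takes the place of Hecke orbits, monodromy and mass formulas.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Rapoport's 1978 construction of arithmetic toroidal compactifications
\cite{Rap} showed that a Hilbert-Blumenthal moduli space stays irreducible
modulo a good prime. Once an Iwahori level structure is imposed at that
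prime, the reduction breaks up. Stamm \cite{Stamm} showed that already for
surfaces there can be components without ordinary points, and Yu \cite{Yu}
counted the components in every dimension. The purpose of this paper is to
give a simpler proof of Yu's formula, in the same generality.

\medskip

Throughout, $F$ is a totally real field of degree $g$, $p$ is any prime
unramified in $F$, $k=\overline{\mathbb F}_p$, and $n\ge3$ is prime to $p$.
Fix an invertible $O_F$-module with positivity $(L,L^+)$, a primitive $n$th
root of unity $\zeta_n\in\C$, and a map $\Z_{(p)}[\zeta_n]\to W:=W(k)$.
We write $\bfM$ for the moduli scheme over $\Z_{(p)}[\zeta_n]$ of
$g$-dimensional abelian schemes $A$ equipped with
\begin{itemize}
\item an action of $O_F$;
\item an $(L,L^+)$-polarization which induces an isomorphism
$L\otimes_{O_F}A\simeq A^t$;
\item an $O_F$-linear full level-$n$ structure, symplectic with respect to
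$\zeta_n$.
\end{itemize}
All pairings are those of a fixed $\lambda_0\in L^+$ with $[L:O_F\lambda_0]$
prime to $pn$. This is the space $\calM_{(L,L^+),n}$ of \cite{Yu}. Put
$\calM=\bfM\otimes k$. Let $\Mp$ be the proper $\calM$-scheme which
classifies the $O_F$-stable, maximal isotropic, finite flat subgroup schemes
$H\subset A[p]$ of rank $p^g$. The problem is to find $|\Pi_0(\Mp)|$, where
$\Pi_0$ stands for the set of irreducible components. The answer is
Theorem~\ref{main}, and its refinement by slopes is Theorem~\ref{slopes}.

\medskip

The question reduces to counting the components of certain Goren-Oort
strata of $\calM$, and the real difficulty is to prove that the
non-supersingular ones are irreducible. Following Goren and Oort \cite{GO},
Yu uses quasi-affineness of the strata and strong approximation to see that
Hecke correspondences act transitively on the components. He then applies
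Chai's monodromy method \cite{Chai05}, which draws on Zarhin's theorem on
endomorphisms, Grothendieck's theorem on CM abelian varieties and the
Kneser-Tits problem. The supersingular strata are counted with a mass
formula. Two other routes are now available. Van Hoften \cite{vH} finds the
components of non-basic Ekedahl-Oort strata for a large class of Shimura
varieties, again with an $\ell$-adic monodromy theorem. Tian and Xiao
\cite{TX16} describe the Goren-Oort strata, and Diamond, Kassaei and Sasaki
\cite{DKS} the components at Iwahori level, as bundles over quaternionic
Shimura varieties. These descriptions give far more than a count, and they
pass through integral models of auxiliary unitary Shimura varieties.

\medskip

Our proof uses none of these results. Let $Z$ be a component of one of the
closed strata in question, of codimension $r$ with $0<2r<g$. Its class has
degree below the middle, so a classical argument with harmonic forms shows
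that it is a polynomial in the Chern classes of the Hodge line bundles. By
ampleness, such a polynomial vanishes on all components of the stratum or on
none. Now $[Z]$ vanishes on any other component, because the stratum is
smooth. It does not vanish on $Z$, where it is the top Chern class of the
normal bundle. So there is no other component. In the remaining case $2r=g$
the stratum is supersingular, and its number of components is itself a Chern
number.

We have not met this irreducibility argument in the literature, but its
ingredients are known. The decomposition of $\Mp$ into $2^g$ pieces is due
to Goren and Kassaei \cite{GK}, and to Helm \cite{Helm} in a unitary
setting. The smoothness of the strata and their equations come from
\cite{GO,Goren}. The use of ampleness on complete strata to detect
tautological classes, and of Chern numbers to obtain mass formulas, follows
van der Geer \cite{vdG99}. Cooper \cite{Cooper} applied the first of these
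ideas to Hilbert modular varieties, and the relation behind our proof of
$x_i^2=0$ appears in his Section~3. The normal bundles were computed in
\cite{BG,TX19}. The divided Frobenius of Section~\ref{sec:4} is a form of
the essential Frobenius of \cite{TX16}. The argument with harmonic forms
goes back to Matsushima and Shimura \cite{MS}. We prove what we need from
all of these, and quote only foundational results.

\medskip

Section~\ref{sec:2} states three theorems, deduces the formula from them and
lists the facts about $\bfM$ that we assume. The first two theorems are
proved in Section~\ref{sec:3}. Section~\ref{sec:4} proves the third and
computes the slopes. Section~\ref{sec:5}, which is expository and does not
depend on Sections~\ref{sec:3} and~\ref{sec:4}, contains the argument with
harmonic forms.

\section{Statements and methods}\label{sec:2}

\subsection{}\label{notation}
Let $\bbP$ be the set of primes of $F$ above $p$, with residue degrees
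$f_v$. Put $\calI=\Hom(O_F,W)$, and write $i+1$ for the composite of
$i\in\calI$ with the Frobenius of $W$. Then $\calI$ is a disjoint union of
cycles $\calI_v\simeq\Z/f_v\Z$, one for each $v\in\bbP$.

We recall the local structure of $\bfM$ \cite{Rap,DP}. The scheme $\bfM_W$
is smooth over $W$. The action of $O_F$ splits $H^1_{\mathrm{dR}}$ of the
universal abelian scheme into an orthogonal sum
$\bigoplus_{i\in\calI}\calH_i$ of bundles of rank two. Each $\calH_i$
carries the Gauss-Manin connection $\nabla$, a horizontal perfect
alternating pairing, and a Hodge line subbundle $\omega_i$. The connection
induces the Kodaira-Spencer isomorphism
\begin{equation}\label{KS}
(\kappa_i)_i:\ T_{\bfM_W/W}\xrightarrow{\ \sim\ }
\bigoplus_{i\in\calI}\mathcal Hom(\omega_i,\calH_i/\omega_i).
\end{equation}
On $\calM$, Frobenius and Verschiebung give horizontal maps
$\Fr:\calH_{i-1}^{(p)}\to\calH_i$ and $\Ver:\calH_i\to\calH_{i-1}^{(p)}$,
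where $(p)$ denotes pull-back by the absolute Frobenius. They satisfy
\begin{equation}\label{FV}
\ker\Fr=\im\Ver=\omega_{i-1}^{(p)},\qquad
\im\Fr=\ker\Ver=:\calN_i .
\end{equation}
Thus $\calN_i$ is a $\nabla$-stable line subbundle of $\calH_i$, isomorphic
to $(\calH_{i-1}/\omega_{i-1})^{(p)}\simeq\omega_{i-1}^{-p}$.

The restriction of $\Ver$ to $\omega_i$ is the partial Hasse invariant
$h_i$. It is a section of $\omega_{i-1}^{p}\otimes\omega_i^{-1}$, and its
zero scheme is the locus $\omega_i=\calN_i$. For $\tau\subset\calI$ let
$X_\tau\subset\calM$ be the common zero scheme of the $h_i$ with $i\in\tau$.
These are the closures of the alpha strata of \cite{Yu}. As in that paper,
$\tau$ is called \emph{generic} if $i\in\tau$ implies $i-1\notin\tau$. In
that case $|\tau|\le g/2$.

\subsection{}
To any subset $J\subset\calI$, with complement $J^c$, we attach the generic
set
\[ \tau(J):=J\cap(J^c+1)=\{\,i\in J : i-1\notin J\,\}. \]

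\begin{thm}\label{bundles}
The space $\Mp$ is a union of closed subsets $Y_J$ of pure dimension $g$,
indexed by the subsets $J\subset\calI$, no two of which share an irreducible
component. Each $Y_J$ is homeomorphic over $\calM$ to a
$(\bfP^1)^{|\tau(J)|}$-bundle over $X_{\tau(J)}$. In particular
\begin{equation}\label{sum}
|\Pi_0(\Mp)|=\sum_{J\subset\calI}|\Pi_0(X_{\tau(J)})|.
\end{equation}
\end{thm}

\begin{thm}\label{irred}
If $\tau$ is generic and $|\tau|<g/2$, then $X_\tau$ is irreducible.
\end{thm}

Let $G$ be the group scheme of $O_F$-linear symplectic automorphisms of the
lattice $H_1(A(\C),\Z)$ at a complex point of $\bfM$. Then
$G(\Z)\simeq\SL(O_F\oplus\mathfrak a)$ for some ideal $\mathfrak a$. Its
principal congruence subgroup $\Gamma(n)$ acts freely on the product
$\grH^g$ of upper half planes, and $\bfM(\C)=\Gamma(n)\backslash\grH^g$. Put
\[ N:=[G(\Z):\Gamma(n)]\cdot\Bigl(-\frac12\Bigr)^{g}\cdot\zeta_F(-1). \]
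By the functional equation, $N\ne0$.

\begin{thm}\label{ss}
If $\tau$ is generic and $|\tau|=g/2$, then $X_\tau$ is a disjoint union of
$N$ copies of $(\bfP^1)^{g/2}$.
\end{thm}

The sizes of $J$ and $J^c+1$ add up to $g$. Hence $|\tau(J)|=g/2$ exactly
when $J=J^c+1$, that is, when $J$ consists of every second element of each
cycle $\calI_v$. There are $2^{|\bbP|}$ such sets $J$ if all $f_v$ are even,
and none otherwise. Each of them contributes $N$ to \eqref{sum}, and every
other $J$ contributes $1$. This proves the main theorem of \cite{Yu}
(Theorems 2.11 and 5.6 there; we use the numbering of the arXiv version).

\begin{thm}[Yu]\label{main}
For every prime $p$ unramified in $F$,
\[ |\Pi_0(\Mp)|=
\begin{cases}
2^g+2^{|\bbP|}(N-1) & \text{if $f_v$ is even for all $v\in\bbP$;}\\
2^g & \text{otherwise.}
\end{cases} \]
\end{thm}

We also recover the refinement in \cite[Theorems 2.12 and 5.7]{Yu}.

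\begin{thm}[Goren-Oort, Yu]\label{slopes}\

{\rm(1)} Let $\tau$ be generic and put $r_v=|\tau\cap\calI_v|$. At each
generic point of $X_\tau$, the slopes of $A[v^\infty]$ are $r_v/f_v$ and
$1-r_v/f_v$. So $X_\tau$ is supersingular if and only if $|\tau|=g/2$.

{\rm(2)} Let $(r_v)_{v\in\bbP}$ be integers with $0\le r_v\le f_v/2$. The
number of irreducible components of $\Mp$ with these generic slopes is
$2^{|\bbP|}N$ if $r_v=f_v/2$ for all $v$, and is
$\prod_v2\binom{f_v}{2r_v}$ otherwise.
\end{thm}

\begin{remark}
Theorems 2.9 and 5.5 of \cite{Yu} express the count as a weighted sum over
generic sets $\tau$. This is \eqref{sum} with its terms grouped by the value
of $\tau(J)$. Indeed, $\tau(J)$ is the set of starting points of the maximal
runs of $J$. Write $\tau\cap\calI_v=\{n_1<\dots<n_a\}$ and
$n_{a+1}=n_1+f_v$. The run starting at $n_j$ can end in $n_{j+1}-n_j-1$
places. So there are $\prod_j(n_{j+1}-n_j-1)$ choices of $J\cap\calI_v$ if
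$a>0$, and two if $a=0$. These are Yu's weights $w$.
\end{remark}

\subsection{}\label{inputs}
Fix a prime $\ell\ne p$, an embedding $\Q_\ell\to\C$, and an embedding
$W\to\C$ over $\Z_{(p)}[\zeta_n]$. The latter identifies $\calI$ with the
set of real places of $F$. For a $k$-variety $Z$ we write
$H^*(Z)=H^*_{\text{\'et}}(Z,\Q_\ell)\otimes\C$, and we ignore Tate twists.
We assume three classical global facts.

\begin{itemize}
\item[(A)] The scheme $\bfM_W$ is the complement of a relative normal
crossings divisor $D$ in a smooth projective $W$-scheme, whose special fiber
we call $\Mtor$. The universal abelian scheme extends to a semi-abelian
scheme with $O_F$-action, whose fibers over $D$ are tori. This extends the
line bundles $\omega_i$, and \eqref{KS} extends to
$\Omega^1(\log D)\simeq\bigoplus_i\omega_i^{2}$. The bundle
$\bigotimes_i\omega_i$ is ample on $\calM$. See \cite{Rap,Chai90}, or
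\cite[Theorems 6.4.1.1, 7.2.4.1 and 7.3.3.4]{Lan}.

\item[(B)] As for any scheme with such a compactification, there are
isomorphisms $H^*(\calM)\simeq H^*(\bfM(\C),\C)$ and
$H^*_c(\calM)\simeq H^*_c(\bfM(\C),\C)$. They respect the map
$H_c^*\to H^*$, cup products and Chern classes. See
\cite[Th.\ finitude, Appendice]{SGA}.

\item[(C)] The Euler number of $\Gamma(n)\backslash\grH^g$ is
$[G(\Z):\Gamma(n)]\,\zeta_F(-1)=(-2)^gN$. This is Siegel's volume formula
together with the Gauss-Bonnet formula of Harder \cite{Harder}; see
\cite[IV.1]{vdG88}. (The volume does not depend on $\mathfrak a$, since
$\SL(O_F\oplus\mathfrak a)\cap\SL_2(O_F)$ has the same index in both
groups.)
\end{itemize}

Put $x_i:=c_1(\omega_i)\in H^2(\Mtor)$. We use the same letter for its
restrictions.

\section{Proof of Theorems \ref{bundles} and \ref{irred}}\label{sec:3}

\subsection{}
We begin with the strata and their classes.

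\begin{lemma}\label{smooth}
For every $\tau\subset\calI$, the scheme $X_\tau$ is smooth of pure
codimension $|\tau|$, and $(\kappa_j)_{j\notin\tau}$ maps its tangent bundle
isomorphically onto
$\bigoplus_{j\notin\tau}\mathcal Hom(\omega_j,\calH_j/\omega_j)$. The
sections $h_i$ extend to $\Mtor$ without zeros on the boundary. In
particular $X_\tau$ is projective if $\tau\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $e$ and $u$ be local generators of $\omega_i$ and $\calN_i$. Then
$\langle e,u\rangle$ is a local equation for $X_{\{i\}}$, and
\[ d\langle e,u\rangle=\langle\nabla e,u\rangle+\langle e,\nabla u\rangle. \]
At a point where $\omega_i=\calN_i$, the second term is zero because
$\calN_i$ is $\nabla$-stable, and the first term is $\kappa_i$ up to a unit.
The first sentence now follows from \eqref{KS}. The map $h_i$ is the
pull-back of invariant differentials by Verschiebung. This makes sense for a
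semi-abelian scheme, and it is an isomorphism for a torus.
\end{proof}

By Lemma~\ref{smooth} and the isomorphism $\calN_i\simeq\omega_{i-1}^{-p}$,
for $\tau\neq\emptyset$ we have
\begin{align}
[X_\tau]&=\prod_{i\in\tau}(px_{i-1}-x_i) &&\text{in }H^*(\Mtor),
\label{class}\\
x_i&=-p\,x_{i-1} &&\text{in }H^*(X_\tau),\text{ for }i\in\tau.
\label{relation}
\end{align}

\begin{lemma}\label{chern}
We have $x_i^2=0$ for all $i$, and $\int_{\Mtor}\prod_{i\in\calI}x_i=N$.
Every $X_\tau$ is non-empty.
\end{lemma}

\begin{proof}
By \eqref{relation} and the projection formula,
$(px_{i-1}+x_i)\cdot[X_{\{i\}}]=0$. By \eqref{class} this says
$x_i^2=p^2x_{i-1}^2$. Going around the cycle $\calI_v$ that contains $i$
gives $x_i^2=p^{2f_v}x_i^2$, so $x_i^2=0$.

By (A), $2^g\prod_ix_i$ is the top Chern class of $\Omega^1(\log D)$. Its
degree may be computed on the complex fiber, where it is $(-1)^g$ times the
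Euler number of the complement of $D$. By (C) this is $2^gN$.

Finally, only two terms in the expansion of
$\prod_{i\in\calI_v}(px_{i-1}-x_i)$ are square-free. So $[X_{\calI}]$ has
degree $N\prod_v\bigl(p^{f_v}+(-1)^{f_v}\bigr)\ne0$, and every $X_\tau$
contains the non-empty set $X_{\calI}$.
\end{proof}

\subsection{Proof of Theorem \ref{bundles}}
Let $A$ be a $k$-point of $\calM$. By Dieudonn\'e theory, the rule
\[ H\longmapsto
\calL:=\im\bigl(H^1_{\mathrm{dR}}(A/H)\to H^1_{\mathrm{dR}}(A)\bigr) \]
is a bijection from the subgroup schemes of $A[p]$ to the subspaces of
$H^1_{\mathrm{dR}}(A)$ stable under $\Fr$ and $\Ver$. The group $H$ is
$O_F$-stable and maximal isotropic of rank $p^g$ exactly when $\calL$ is
$O_F$-stable and $\calL=\calL^\perp$. This means that
$\calL=\bigoplus_i\calL_i$ with $\calL_i$ a line in $\calH_i$.

Consider an arbitrary family of lines $(\calL_i)$. By \eqref{FV}, the space
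$\Fr(\calL_i^{(p)})$ is $0$ if $\calL_i=\omega_i$, and is $\calN_{i+1}$
otherwise. Likewise $\Ver(\calL_{i+1})$ is $0$ if $\calL_{i+1}=\calN_{i+1}$,
and is $\omega_i^{(p)}$ otherwise. Stability under $\Fr$ and stability under
$\Ver$ therefore both amount to the condition
\begin{equation}\label{either}
\calL_i=\omega_i\quad\text{or}\quad\calL_{i+1}=\calN_{i+1},
\qquad\text{for each }i\in\calI.
\end{equation}
(These are the equations of \cite[Lemma 3.2]{Yu}, written without
coordinates.)

Let $P$ be the fiber product over $\calM$ of the $\bfP^1$-bundles of lines
in the $\calH_i$. On the reduced scheme $(\Mp)_{\mathrm{red}}$ the map
$H^1_{\mathrm{dR}}(A/H)_i\to\calH_i$ has constant rank one, so its image is
a line subbundle. We obtain an $\calM$-morphism $(\Mp)_{\mathrm{red}}\to P$.
It is proper and injective on $k$-points. Hence it is a homeomorphism onto
its image, which is the closed subset defined by \eqref{either}.

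For $I,I'\subset\calI$, let $P(I,I')\subset P$ be the locus where
$\calL_i=\omega_i$ for $i\in I$ and $\calL_i=\calN_i$ for $i\in I'$. These
conditions force $\omega_i=\calN_i$ for $i\in I\cap I'$, and they leave
$\calL_i$ free for $i\notin I\cup I'$. So $P(I,I')$ is a
$(\bfP^1)^{g-|I\cup I'|}$-bundle over $X_{I\cap I'}$. By
Lemma~\ref{smooth} it has pure dimension
\begin{equation}\label{dim}
(g-|I\cup I'|)+(g-|I\cap I'|)=2g-|I|-|I'|.
\end{equation}
Choosing one alternative in \eqref{either} for each $i$, we see that the
image of $\Mp$ is the union of the sets $Y_J:=P(J,J^c+1)$. Each has pure
dimension $g$ and is a $(\bfP^1)^{|\tau(J)|}$-bundle over $X_{\tau(J)}$. If
$J\ne K$, then $Y_J\cap Y_K=P(J\cup K,(J\cap K)^c+1)$ has dimension less
than $g$ by \eqref{dim}. \qed

\subsection{Proof of Theorem \ref{irred}}
The scheme $X_\emptyset=\calM$ is smooth, and it is connected by (B). So let
$r=|\tau|$ satisfy $0<2r<g$. By Lemmas~\ref{smooth} and~\ref{chern},
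$X_\tau$ is non-empty, and its irreducible components are disjoint, smooth
and projective, of dimension $g-r$. Put
\[ R:=\C[\,t_j: j\notin\tau\,]/(t_j^2: j\notin\tau). \]
Since $x_j^2=0$, for each component $Z$ there is a ring homomorphism
$\rho_Z:R\to H^*(Z)$ with $t_j\mapsto x_j$. Given a polynomial $Q$ in
variables $(t_i)_{i\in\calI}$, let $\overline Q\in R$ be obtained by
substituting $-p\,t_{i-1}$ for $t_i$ whenever $i\in\tau$. This makes sense
because $\tau$ is generic. The element $\overline Q$ does not depend on $Z$,
and \eqref{relation} gives
\begin{equation}\label{restrict}
Q(x)|_Z=\rho_Z(\overline Q).
\end{equation}

\emph{Each $\rho_Z$ is injective.} The class $\sum_ix_i$ is ample on $Z$, so
its $(g-r)$th power is non-zero. By \eqref{restrict}, $\rho_Z$ is therefore
non-zero on the part of $R$ of degree $g-r$. That part is spanned by
$\prod_{j\notin\tau}t_j$. Every non-zero ideal of $R$ contains this
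monomial: multiply a non-zero element by the variables missing from one of
its terms of lowest degree. Hence $\ker\rho_Z=0$.

Now fix a component $Z$, with class $[Z]\in H^{2r}(\calM)$. The classes of
the other components restrict to zero on $Z$. So \eqref{class} and
\eqref{restrict} give
\begin{equation}\label{self}
[Z]|_Z=[X_\tau]|_Z=\rho_Z\Bigl((2p)^r\prod_{i\in\tau}t_{i-1}\Bigr)\ne0.
\end{equation}
Since $Z$ is proper, $[Z]$ comes from $H_c^{2r}(\calM)$. Since $2r<g$,
Proposition~\ref{harmonic} and (B) show that $[Z]=Q(x)$ for some polynomial
$Q$. By \eqref{restrict} and \eqref{self}, $\overline Q\ne0$. For any
component $Z'$ we then have
\[ [Z]|_{Z'}=\rho_{Z'}(\overline Q)\ne0. \]
Thus $Z'$ meets $Z$, and $Z'=Z$. \qed

\section{Supersingular contribution}\label{sec:4}

\subsection{}
Let $\tau$ be generic and let $Z$ be a component of $X_\tau$. Let
$\D=\bigoplus_i\D_i$ be the Dieudonn\'e crystal of the universal abelian
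scheme over $Z$. The value of $\D_i$ on $Z$ is $(\calH_i,\nabla)$; see
\cite{BBM}.

\begin{lemma}\label{divide}
If $j+1\in\tau$, then $\Fr^2:\D_j^{(p^2)}\to\D_{j+2}$ equals $p\Phi_j$ for a
unique isomorphism of crystals $\Phi_j$. In particular we obtain a
horizontal isomorphism $\calH_j^{(p^2)}\simeq\calH_{j+2}$ over $Z$.
\end{lemma}

\begin{proof}
On $Z$ we have $\calN_{j+1}=\omega_{j+1}$, so by \eqref{FV} the composite
$\calH_j^{(p^2)}\to\calH_{j+1}^{(p)}\to\calH_{j+2}$ is zero. As $Z$ is
smooth, it lifts locally to a smooth formal $W$-scheme. There our crystals
are vector bundles with connection, and their morphisms are the horizontal
maps \cite[Theorem 6.6]{BO}. The map $\Fr^2$ is zero modulo $p$ and the
bundles have no $p$-torsion. So $\Fr^2$ is $p$ times a unique horizontal
map, and by uniqueness these local morphisms glue. At a closed point each
map $\Fr:\D_{i-1}^{(p)}\to\D_i$ has cokernel of length one. Hence
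$\det\Fr^2$ has valuation two, and $\det\Phi_j$ is a unit.
\end{proof}

\subsection{Proof of Theorem \ref{ss}}
We use the following form of Lang's theorem \cite[Proposition 4.1.1]{Katz}.
Let $\calE$ be a vector bundle on a smooth connected $k$-variety, $q$ a
power of $p$, and $\Psi:\calE^{(q)}\to\calE$ an isomorphism. Then on some
connected finite \'etale cover, $\calE$ has a basis of sections $e$ with
$\Psi(e^{(q)})=e$.

Let $|\tau|=d=g/2$. Then $j+1\in\tau$ and $j+2\notin\tau$ for every
$j\notin\tau$. For $j\in\calI_v\smallsetminus\tau$, compose the isomorphisms
of Lemma~\ref{divide} around the cycle $\calI_v$. This gives a horizontal
isomorphism $\Psi_j:\calH_j^{(q)}\to\calH_j$ over $Z$, with $q=p^{f_v}$.
Choose a connected finite \'etale cover $Z'\to Z$ on which every $\calH_j$
with $j\notin\tau$ has a basis fixed by $\Psi_j$. These bases are
horizontal, because every section of the form $e^{(q)}$ is horizontal.

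In these bases the lines $\omega_j\subset\calH_j$, for $j\notin\tau$, define
a morphism
\[ \pi:Z'\to(\bfP^1)^d \]
under which $\calO(-1)$ on the $j$th factor pulls back to $\omega_j$. Since
the bases are horizontal, the differential of $\pi$ is
$(\kappa_j)_{j\notin\tau}$. By Lemma~\ref{smooth}, $\pi$ is \'etale and $Z'$
is projective. As $(\bfP^1)^d$ is simply connected, $\pi$ is an isomorphism.
Therefore
\[ \deg(Z'/Z)\cdot\int_Z\prod_{j\notin\tau}(-x_j)=1. \]
Both factors are integers and the first is positive, so both equal $1$. In
particular $Z\simeq(\bfP^1)^d$. Summing over the components $Z$ and using
\eqref{class}, we find
\begin{equation}\label{count}
|\Pi_0(X_\tau)|=\int_{\Mtor}\ \prod_{i\in\tau}(px_{i-1}-x_i)
\prod_{j\notin\tau}(-x_j).
\end{equation}
For $i\in\tau$ the class $x_{i-1}$ also occurs in the second product, and
$x_{i-1}^2=0$. So the integrand is $\prod_{i\in\calI}(-x_i)$. Since $g$ is
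even, the integral is $N$ by Lemma~\ref{chern}. \qed

\begin{remark}
Yu points out in \cite[Remark 5.8]{Yu} that the number of supersingular
components does not involve $p$, and that he knows no proof of this which
avoids the explicit formula. Equation \eqref{count} gives the reason. Every
term containing $p$ also contains a square, and what is left is a Chern
number of the complex fiber.
\end{remark}

\subsection{Proof of Theorem \ref{slopes}}
This subsection is not needed for Theorem~\ref{main}.

(1) Let $Z$ be a component of $X_\tau$ and let $j\notin\tau$. If
$j+1\in\tau$, define $\Phi_j$ by Lemma~\ref{divide}. Otherwise put
$\Phi_j=\Fr:\D_j^{(p)}\to\D_{j+1}$. In both cases the target is indexed by
the next element outside $\tau$.

We claim that modulo $p$, over the function field of $Z$, no composite of
successive maps $\Phi_j$ is zero. Suppose that one composite has non-zero
image $E\subset\calH_j$. Then $E$ is $\nabla$-stable. The line $\omega_j$ is
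not $\nabla$-stable, since $\kappa_j\ne0$ on $Z$ by Lemma~\ref{smooth}. So
$E\not\subset\omega_j$. The kernel of $\Phi_j$ modulo $p$ is $0$ or
$\omega_j^{(p)}$, so the next composite is non-zero too. The claim follows
by induction, starting from the identity.

Take $j\in\calI_v\smallsetminus\tau$. One turn around $\calI_v$ gives the
operator $p^{-r_v}\Fr^{f_v}$ on the $j$th component of the Dieudonn\'e
module at a geometric generic point of $Z$. This component has rank two. The
operator is not nilpotent modulo $p$, and its determinant has valuation
$f_v-2r_v$. So its slopes are $0$ and $f_v-2r_v$, and those of $\Fr$ are
$r_v/f_v$ and $1-r_v/f_v$.

(2) Put $r_v=|\tau(J)\cap\calI_v|$. There are $2r_v$ indices $i\in\calI_v$
such that exactly one of $i-1$ and $i$ lies in $J$. Every subset of
$\calI_v$ of size $2r_v$ arises in this way from exactly two sets
$J\cap\calI_v$. Hence $\prod_v2\binom{f_v}{2r_v}$ sets $J$ give the tuple
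$(r_v)$. Now apply (1) and Theorems~\ref{bundles}, \ref{irred}
and~\ref{ss}. \qed

\section{Cohomology below the middle degree}\label{sec:5}

The result of this section is a small part of the known description of the
cohomology of Hilbert modular groups; see \cite{MS} for compact quotients
and \cite[Chapter III]{Freitag} in general. We include a direct proof.

We use two general facts about a complete oriented Riemannian manifold
\cite[\S32 and \S35]{dR}. Every smooth closed square-integrable form is
cohomologous to a square-integrable harmonic form. Every square-integrable
harmonic form is closed.

Give $\bfM(\C)=\Gamma(n)\backslash\grH^g$ the product of the Poincar\'e
metrics, which is complete. Let $(z_i)_{i\in\calI}$ be the coordinates on
$\grH^g$. The Kodaira-Spencer map identifies $\omega_i^2$ with the line
bundle spanned by $dz_i$. Taking its curvature, we see that
$\eta_i:=(\operatorname{Im}z_i)^{-2}\,dz_i\wedge d\bar z_i$ represents a
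non-zero multiple of $c_1(\omega_i)$.

\begin{prop}\label{harmonic}
If $m<g$, then every class in the image of
$H^m_c(\bfM(\C),\C)\to H^m(\bfM(\C),\C)$ is a polynomial in the classes
$c_1(\omega_i)$.
\end{prop}

\begin{proof}
Such a class is represented by a closed form with compact support, and hence
by a square-integrable harmonic form $\alpha$. On $\grH^g$ write
\[ \alpha=\sum_{a,b}\alpha_{a,b},\qquad
\alpha_{a,b}=\varphi_{a,b}\bigwedge_{i\in a}dz_i\wedge
\bigwedge_{i\in b}d\bar z_i, \]
where $a,b\subset\calI$ and $|a|+|b|=m$. This decomposition is pointwise
orthogonal and is preserved by $\SL_2(\R)^g$. It is also preserved by the
Laplacian, which is the sum of the Laplacians of the factors. So each
$\alpha_{a,b}$ is a square-integrable harmonic form on $\bfM(\C)$, and is
therefore closed.

Since $m<g$, there is an index $j\notin a\cup b$. The equation
$d\alpha_{a,b}=0$ gives
$\partial\varphi_{a,b}/\partial z_j=\partial\varphi_{a,b}/\partial\bar z_j=0$.
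Thus the stabilizer $S$ of $\alpha_{a,b}$ in $\SL_2(\R)^g$ is a closed
subgroup which contains both $\Gamma(n)$ and the $j$th factor.

The group $\Gamma(n)$ contains the upper and lower unipotent matrices with
off-diagonal entry in some non-zero ideal $\mathfrak b$ of $O_F$. Let $e_j$
be the $j$th basis vector of $F\otimes\R=\R^{\calI}$. Then
$\mathfrak b+\R e_j$ is dense in $F\otimes\R$. Indeed, a character trivial
on $\mathfrak b$ has the form $y\mapsto\exp(2\pi\sqrt{-1}\,\Tr(\xi y))$ with
$\xi\in F$. If it is also trivial on $\R e_j$, then the $j$th conjugate of
$\xi$ vanishes, so $\xi=0$. It follows that $S$ contains all upper and lower
unipotent matrices, and so $S=\SL_2(\R)^g$.

Suppose that $\alpha_{a,b}\ne0$. Invariance under the rotations of each
factor about a point forces $a=b$. By transitivity, $\alpha_{a,a}$ is then a
constant multiple of $\bigwedge_{i\in a}\eta_i$.
\end{proof}

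\end{document}
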